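\documentclass[reqno]{amsart}

\usepackage{fullpage}
\usepackage{amscd,amssymb}

\numberwithin{equation}{section}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[equation]{Remark}
\newtheorem{Example}[equation]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cp}{\mathbb{C}P^{\infty}}
\newcommand{\Ch}{\widehat{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\lsb}[1]{(\!(#1)\!)}
\newcommand{\psb}[1]{[\![#1]\!]}
\newcommand{\Tate}[1]{#1_{\mathrm{Tate}}}
\newcommand{\prJ}{\operatorname{pr}_{\mathcal{J}}}
\newcommand{\prp}{\operatorname{pr}_{+}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\spf}{spf}
\DeclareMathOperator{\sym}{Sym}
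\DeclareMathOperator{\Td}{Todd}

\begin{document}

\title{The Jacobi orientation and the total Chern class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ando, French, and Ganter attached to an elliptic spectrum with curve $C$ an
orientation of $SU$-bundles whose coefficients are functions on
$C\setminus 0$, and they showed that for the Tate curve it is the two-variable
elliptic genus. Their proof rests on the classification of $MSU$-orientations
by $\Theta^{2}$-structures and on the cubical structure of $C$. We give a
proof which uses neither. By Abel's theorem, the total Chern class of an
$SU$-bundle is the product of an elliptic function and a power series with
constant term $1$. The orientation is the Thom class divided by this elliptic
function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

An elliptic spectrum has many complex orientations, and its elliptic curve does
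not in general select one of them. Canonical orientations appear when the
structure group is reduced. The basic example is the sigma orientation of
$MU\langle 6\rangle$, due to Ando, Hopkins, and Strickland \cite{AHS01}. Ando,
French, and Ganter \cite{AFG08} found that a reduction to $SU$ is enough,
provided that the coefficients are enlarged to the ring
\[
   \J_{C}=\Gamma(\O_{C\setminus 0})
\]
of functions on the curve with poles only at the identity. Their \emph{Jacobi
orientation} refines the two-variable elliptic genus studied by Krichever
\cite{Kri90}, H\"ohn \cite{Hoh91}, and many others.

Their construction begins with the canonical cubical structure $s(C)$. An
operation called ``sharp'' turns this into a $\Theta^{2}$-structure
$s(C)^{\sharp}$ over $\J_{C}$. The orientation is then supplied by the theorem
of \cite{AHS01} that $\Theta^{2}$-structures correspond bijectively to ring
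maps out of $MSU$. To recognize the two-variable genus, one also needs the
formula for the cubical structure of the Tate curve.

In this paper we write down the Thom class directly. Let $(E,C,\gamma)$ be an
elliptic spectrum, and let $t$ be a coordinate on the formal group $\Ch$. The
coordinate gives a complex vector bundle $V$ over a finite complex $X$ a Thom
class $U(V)$ and a total Chern class
\[
   c(V)=1+c_{1}(V)t^{-1}+c_{2}(V)t^{-2}+\dotsb ,
\]
which we regard as a meromorphic function on $\Ch$ with coefficients in
$A=E^{0}X$. If $\det V$ is trivial, then the zeros of this function add up to
$0$ in the group $\Ch$. Abel's theorem therefore provides a function on all of
$C$ with the same divisor. Exactly one such function
$f(V)\in A\otimes\J_{C}$ satisfies
\begin{equation}\label{eq:intro-f}
   f(V)/c(V)\in 1+tA\psb{t},
\end{equation}
and we set
\begin{equation}\label{eq:intro-J}
   J(V)=U(V)/f(V).
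\end{equation}
Since $c$ takes sums to products, so does $f$. A change of coordinate
multiplies $U(V)$ and $f(V)$ by the same unit. Thus $J$ is multiplicative and
canonical.

To state the result in full we need the two-variable genus. Put $u=y^{-1}$, and
let
\begin{equation}\label{eq:Phi}
   \Phi(u)=(1-u^{-1})Q(u),\qquad
   Q(u)=\prod_{n\geq 1}\frac{(1-q^{n}u)(1-q^{n}u^{-1})}{(1-q^{n})^{2}}.
\end{equation}
These are units of the ring
\[
   B=\Z[y^{\pm 1}]\psb{q}\bigl[(1-y)^{-1}\bigr].
\]
Let $KB$ be complex $K$-theory with coefficients in $B$, and let
$\phi\colon MU\to KB$ be the orientation for which a line bundle $L$ has Euler
class
\begin{equation}\label{eq:euler}
   \frac{\Phi(L)\,\Phi(u)}{\Phi(uL)}.
\end{equation}
Its value on a manifold $M$ of complex dimension $d$ with tangent bundle $T$ is
the two-variable elliptic genus, in the form derived in \cite[\S6.2]{AFG08}:
\[
   \phi(M,y,q)=\Phi(y^{-1})^{-d}\,
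   \Td\Bigl(M;\bigotimes_{n\geq 1}\sym_{q^{n}}T\otimes\sym_{q^{n}}\bar{T}
   \otimes\Lambda_{-yq^{n-1}}\bar{T}\otimes\Lambda_{-y^{-1}q^{n}}T\Bigr).
\]

\begin{Theorem}[Ando--French--Ganter]\label{th:main}
\leavevmode
\begin{enumerate}
\item For every elliptic spectrum $(E,C,\gamma)$, with $C$ possibly singular,
there is a canonical map of ring spectra
\[
   J_{(E,C,\gamma)}\colon MSU\to E\J_{C},
\]
natural for maps of elliptic spectra.
\item For the Tate elliptic spectrum $\Tate{K}$, the following square commutes.
\[
\begin{CD}
MSU @>{J_{\Tate{K}}}>> K\psb{q}\Tate{\J} \\
@VVV @VVV \\
MU @>{\phi}>> KB
\end{CD}
\]
\item For an $SU$-manifold $M$ of complex dimension $d$, the elements
$J_{(E,C,\gamma)}(M)$ are the values of a meromorphic Jacobi form of weight $d$
and index zero, whose $q$-expansion is $\phi(M,y,q)$.
\end{enumerate}
\end{Theorem}

Parts (1) and (2) contain the theorem announced in the introduction of
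\cite{AFG08},\footnote{There the lower right corner of the square is written
$K\psb{q}\lsb{y}$. It is obtained by expanding about the identity $y=1$, so its
coefficient ring is $\Z\psb{q}\lsb{1-y}$. The ring $B$ embeds both in this ring
and in $\Z\lsb{y}\psb{q}$, so our statement covers both expansions.}
and part (3) is the modularity theorem of their \S7. We prove them in
\S\ref{sec:orient}, \S\ref{sec:tate}, and \S\ref{sec:jacobi}, from two short
lemmas in \S\ref{sec:factor}. The construction uses only the Thom isomorphism,
the splitting principle, the Weierstrass equation, and Abel's theorem. For (2)
we add the classical uniformization of the Tate curve, and for (3) Quillen's
theorem on $\pi_{*}MU$. In \S\ref{sec:cube} we check that \eqref{eq:intro-J} is
the same map as the one defined in \cite{AFG08}. Cubical structures occur only
in that comparison, on which nothing else depends.

Several later papers construct refinements of the Jacobi orientation. Carmeli
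and Luecke \cite{CL25} lift the sharp operation to $E_{\infty}$ orientations.
Lin and Yamashita \cite{LY24} and Bauer and Yamashita \cite{BY26} obtain
orientations with values in topological Jacobi forms. All of these take the
sigma orientation as input. Hui and Luecke \cite{HL26} construct a canonical
$E_{\infty}$ Jacobi orientation which does not depend on a choice of
$MU\langle 6\rangle$-orientation, and in this respect their work is the closest
to ours. They deduce it from a $1$-strict structure on a line bundle over the
universal oriented spectral elliptic curve. Our argument stays in the homotopy
category. It does not give these refinements, and we do not treat the
equivariant results of \cite[\S8]{AFG08}.

The ingredients of the proof are old. The description of Thom modules by
divisors of Chern roots is due to Ginzburg, Kapranov, and Vasserot
\cite[\S2]{GKV95}; for formal groups see Strickland \cite{Str99}. Principal
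divisors are used to trivialize circle-equivariant Thom sheaves in
\cite[\S7]{AB02}, and \cite{AG07} interprets the equivariant sigma orientation
in terms of divisors. The total Chern class appears as a Laurent series in a
coordinate in \cite{CL25}. The iteration by which we solve \eqref{eq:intro-f}
is the usual one for Wiener--Hopf factorizations (see \cite{Atk63}). The
periodicity argument in \S\ref{sec:tate} is the classical reason why the genus
of an $SU$-manifold is an elliptic function \cite{Kri90,Hoh91}. Our
contribution is the observation that \eqref{eq:intro-f} and
\eqref{eq:intro-J} already define the orientation, over any coefficient ring.

\section{Notation}\label{sec:notation}

\subsection{Curves}\label{sec:curves}

As in \cite{AHS01,AFG08}, a \emph{generalized elliptic curve} over a ring $R$
is a pointed $R$-scheme $C$ which Zariski locally on $\spec R$ is a Weierstrass
cubic, singular or not. We write $\Ch$ for its completion along the identity
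section $0$, and $\omega$ for its cotangent module there. A \emph{coordinate}
is a function $t$ on $\Ch$, vanishing at $0$, such that $\O_{\Ch}=R\psb{t}$.
For an $R$-algebra $A$, the map $a\mapsto t(a)$ identifies $\Ch(A)$ with the
set of nilpotent elements of $A$. We put
\[
   \J_{A}=A\otimes_{R}\J_{C}=\Gamma(\O_{C_{A}\setminus 0}).
\]

We use two standard facts about such curves.

\smallskip\noindent
\emph{The Weierstrass equation} \cite{Del75}. If $\Ch$ has a coordinate $t$,
then $C$ has a Weierstrass equation over $R$. The $R$-module $\J_{C}$ has a
basis $1,e_{2},e_{3},\dotsc$, consisting of unit multiples of monomials in the
Weierstrass functions, such that $e_{k}$ has an expansion of the form
$t^{-k}+O(t^{1-k})$.

\smallskip\noindent
\emph{Abel's theorem} (\cite[II.2.7]{DR73}, or \cite[2.1.2]{KM85} in the smooth
case). The group law on the smooth locus $C^{reg}$ is such that
$a\mapsto\O([a]-[0])$ is a homomorphism
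\[
   C^{reg}(A)\to\Pic(C_{A})/\Pic(A)
\]
for every $R$-algebra $A$.

\smallskip
A Weierstrass equation in variables $\mathsf{X},\mathsf{Y}$ has the standard
coordinate $t_{0}=-\mathsf{X}/\mathsf{Y}$, and any other coordinate has the
form $t=b_{1}t_{0}+b_{2}t_{0}^{2}+\dotsb$. So every triple $(C,t_{0},t)$ comes
by base change from a universal one over the domain
\begin{equation}\label{eq:S}
   S=\Z[a_{1},a_{2},a_{3},a_{4},a_{6}][b_{1}^{\pm 1},b_{2},b_{3},\dotsc].
\end{equation}

\subsection{Laurent series}

The basis $1,e_{2},e_{3},\dotsc$ has one element with each order of pole except
$1$. Hence expansion at the identity embeds $\J_{A}$ in
$A\lsb{t}=A\psb{t}[t^{-1}]$, and
\begin{equation}\label{eq:split}
   A\lsb{t}=\J_{A}\oplus At^{-1}\oplus tA\psb{t}.
\end{equation}
Let $\prJ$ and $\prp$ be the projections onto the first and last summands. They
are $A$-linear, they commute with maps of $R$-algebras, and they do not
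increase the order of a pole.

For $g,g'\in A\lsb{t}$ we write
\[
   g\sim g' \quad\text{if}\quad g=g'h \text{ for some } h\in 1+tA\psb{t}.
\]
This equivalence relation is compatible with products, and it does not depend
on the coordinate.

\subsection{Elliptic spectra and Chern classes}\label{sec:chern}

Ring spectra and their maps are taken in the homotopy category, and all ring
spectra are commutative. An \emph{elliptic spectrum} $(E,C,\gamma)$ consists of
an even periodic ring spectrum $E$, a generalized elliptic curve $C$ over
$R=\pi_{0}E$, and an isomorphism of formal groups
$\gamma\colon\spf E^{0}\cp\cong\Ch$, which we treat as an identification. A map
$(E,C,\gamma)\to(E',C',\gamma')$ is a ring map $E\to E'$ together with an
isomorphism between $C'$ and the base change of $C$, compatible with $\gamma$
and $\gamma'$.

The formal group of an elliptic spectrum has a coordinate, so $\J_{C}$ is a
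free $R$-module. The ring spectrum $E\J_{C}=E\otimes_{R}\J_{C}$ is the
corresponding wedge of copies of $E$, with multiplication given by the
structure constants of $\J_{C}$. If $X$ is a finite complex and $A=E^{0}X$,
then $(E\J_{C})^{0}X=\J_{A}$. A line bundle $L$ over $X$ determines a point
$a_{L}\in\Ch(A)$, and $a_{L\otimes L'}=a_{L}+a_{L'}$.

Given a coordinate $t$, define a second coordinate $x$ by
\begin{equation}\label{eq:x}
   x(a)=-t(-a),
\end{equation}
where the inner sign is the inverse in $\Ch$. The two coordinates have the same
differential at $0$. This is a generator $v$ of $\omega=\pi_{2}E$. Let
$U=U_{t}\colon MU\to E$ be the complex orientation for which $L$ has Euler
class $v^{-1}x(a_{L})$ \cite[Part II]{Ada74}. We write $U(V)$ for the Thom
class of $V$, and $c_{k}(V)\in E^{0}X$ for $v^{k}$ times its $k$th Chern class.
If $V=L_{1}\oplus\dotsb\oplus L_{n}$ and $x_{i}=x(a_{L_{i}})$, then
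\[
   c(V)=\sum_{k\geq 0}c_{k}(V)t^{-k}=\prod_{i}(1+x_{i}/t).
\]

\subsection{Orientations}\label{sec:splitting}

Let $F$ be an even periodic ring spectrum with a complex orientation $U$. By
the Thom isomorphism, every map $MSU\to F$ is $\kappa U$ for a unique
$\kappa\in F^{0}BSU$. It is a ring map if and only if
\[
   \kappa(0)=1 \quad\text{and}\quad
   \kappa(V\oplus W)=\kappa(V)\kappa(W)\ \text{ in } F^{0}(BSU\times BSU).
\]

The spaces $BSU$ and $BSU\times BSU$ are simply connected, with free homology
of finite type concentrated in even degrees. They therefore have cell
structures with finite skeleta and only even cells. It follows that there are
no $\lim^{1}$ terms, and a class is determined by its restrictions to finite
complexes. It also follows, by filtering by skeleta, that a map $F\to F'$ of
even periodic ring spectra which is injective on $\pi_{0}$ is injective on
$F^{0}MSU$.

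A map from a finite complex to $BSU$ classifies the stable class of a vector
bundle with trivial determinant, and pulling back to a flag bundle is injective
in cohomology. Thus identities in $F^{0}BSU$ and $F^{0}(BSU\times BSU)$ may be
checked on \emph{split $SU$-bundles}. By this we mean sums of line bundles
$L_{1}\oplus\dotsb\oplus L_{n}$ over a finite complex, with
$L_{1}\otimes\dotsb\otimes L_{n}$ trivial.

\section{Factorization}\label{sec:factor}

In this section $C$ is a generalized elliptic curve over a ring $R$, with a
coordinate $t$, and $A$ is an $R$-algebra. Given a series
\[
   c=1+c_{1}t^{-1}+c_{2}t^{-2}+\dotsb,
\]
we look for $g\in\J_{A}$ with $g\sim c$. Abel's theorem gives a condition under
which $g$ exists, and the decomposition \eqref{eq:split} gives a formula for
it.

\begin{Lemma}\label{le:exist}
Suppose that $a_{1},\dotsc,a_{n}\in\Ch(A)$ have sum $0$. Let $x_{i}=x(a_{i})$,
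with $x$ as in \eqref{eq:x}, and let $c=\prod(1+x_{i}/t)$. Then there is
$g\in\J_{A}$ with $g\sim c$.
\end{Lemma}

\begin{proof}
Consider the divisor $D=\sum_{i}([-a_{i}]-[0])$ on $C_{A}$. By Abel's theorem,
$\O(-D)$ is the pull-back of a line bundle on $\spec A$, which must be
$0^{*}\O(-D)$. The ideal of $[-a_{i}]$ in $A\psb{t}$ is generated by
$t-t(-a_{i})=t+x_{i}$. So the completion of $\O(-D)$ along the identity is the
free module $cA\psb{t}\subset A\lsb{t}$. In particular $0^{*}\O(-D)$ is free,
and hence $\O(-D)$ has a global generator $g$.

Since the $x_{i}$ are nilpotent, $D$ does not meet $C_{A}\setminus 0$, and so
$g\in\J_{A}$. The expansion of $g$ generates $cA\psb{t}$, so $g=ch$ for a unit
$h$ of $A\psb{t}$. Now divide $g$ by $h(0)$.
\end{proof}

For the formula, first let $c_{1},c_{2},\dotsc$ be indeterminates. Define
operators on Laurent series by
\[
   N_{k}(h)=-\prp(t^{-k}h),\qquad N=\sum_{k\geq 1}c_{k}N_{k},
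\]
and put
\begin{equation}\label{eq:f}
   f=\prJ\Bigl(c\cdot\sum_{m\geq 0}N^{m}(1)\Bigr)=\sum_{I}\beta_{I}c_{I}
   \ \in\ \J_{C}\psb{c_{1},c_{2},\dotsc}.
\end{equation}
Here $I=(i_{1},\dotsc,i_{r})$ runs over partitions, and
$c_{I}=c_{i_{1}}\dotsm c_{i_{r}}$. Only finitely many terms contribute to each
coefficient $\beta_{I}\in\J_{C}$. From the definition we see that
$\beta_{\emptyset}=1$, that $\beta_{I}$ has a pole of order at most
$|I|=\sum i_{j}$, and that $\beta_{I}$ is compatible with base change of the
pair $(C,t)$.

\begin{Lemma}\label{le:formula}
Let $c_{1},\dotsc,c_{n}$ be nilpotent elements of $A$, and let $c_{k}=0$ for
$k>n$. If $g\in\J_{A}$ and $g\sim c$, then $g=\sum_{I}\beta_{I}c_{I}$.
\end{Lemma}

\begin{proof}
Write $g=ch$ with $h\in 1+tA\psb{t}$. Since $\prp g=0$ and $\prp h=h-1$, we
have
\[
   0=\prp(ch)=h-1-N(h).
\]
The $N_{k}$ are $A$-linear and the $c_{k}$ generate a nilpotent ideal, so $N$
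is nilpotent. Therefore $h=\sum_{m}N^{m}(1)$, and $g=\prJ(ch)$ is given by
\eqref{eq:f}.
\end{proof}

\section{Application to $SU$-orientations}\label{sec:orient}

Let $(E,C,\gamma)$ be an elliptic spectrum, and choose a coordinate $t$.
Reading the $c_{k}$ as Chern classes, we regard \eqref{eq:f} as a stable
characteristic class
\[
   f\in(E\J_{C})^{0}BU=\J_{C}\psb{c_{1},c_{2},\dotsc}.
\]
It is a unit, because its constant term is $1$. If $V=\bigoplus L_{i}$ is a
split $SU$-bundle, then $\sum a_{L_{i}}=0$, and so the two lemmas give the
following.

\begin{Proposition}\label{pr:char}
Let $V$ be a split $SU$-bundle over $X$, and let $A=E^{0}X$. Then $f(V)$ is the
unique element of $\J_{A}$ such that $f(V)\sim c(V)$. \qed
\end{Proposition}

We can now prove the first part of Theorem \ref{th:main}.

\begin{Theorem}\label{th:orient}
The map
\[
   J_{(E,C,\gamma)}=f^{-1}U\colon MSU\to E\J_{C}
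\]
is a map of ring spectra. It does not depend on $t$, and it is natural for maps
of elliptic spectra.
\end{Theorem}

\begin{proof}
By \S\ref{sec:splitting} we may work with split $SU$-bundles. We have $f(0)=1$
and
\[
   f(V)f(W)\sim c(V)c(W)=c(V\oplus W).
\]
By Proposition \ref{pr:char}, $f(V)f(W)=f(V\oplus W)$. So $J$ is a ring map.

Let $t'=t\,r(t)$ be another coordinate, with $r\in R\psb{t}^{\times}$, and use
primes for the objects it determines. Then $v'=r(0)v$, and \eqref{eq:x} gives
$x'=x\,r(-x)$. Hence
\[
   U'(V)=\kappa\,U(V),\qquad\text{where}\quad
   \kappa=\prod_{i}\frac{r(-x_{i})}{r(0)}\in A^{\times}.
\]
For independent variables $t$ and $x$, the series $t\,r(t)+x\,r(-x)$ vanishes
when $t=-x$. So it equals $(t+x)G(t,x)$ for some $G\in R\psb{t,x}$, and setting
$t=0$ shows that $G(0,x)=r(-x)$. Therefore
\[
   c'(V)=\prod_{i}\frac{t'+x_{i}'}{t'}
        =c(V)\prod_{i}\frac{G(t,x_{i})}{r(t)}
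        \sim\kappa\,c(V)\sim\kappa f(V).
\]
By Proposition \ref{pr:char}, $f'(V)=\kappa f(V)$. Thus
$U'(V)/f'(V)=U(V)/f(V)$.

Finally, given a map of elliptic spectra, choose a coordinate for the source
and use its image for the target. The map then preserves $U$, the $c_{k}$, and
the $\beta_{I}$, and so it preserves $J$.
\end{proof}

\section{The Tate curve and the two-variable elliptic genus}\label{sec:tate}

To compute $J$ for a given curve it is enough, by Proposition \ref{pr:char}, to
exhibit one elliptic function with the right divisor. On the Tate curve a
quotient of theta functions will do.

\subsection{Functions on the Tate curve}

We recall the facts we need from \cite[V.1, V.3]{Sil94} and
\cite[\S2.6]{AHS01}. Let $R=\Z\psb{q}$, and let $R_{0}\subset R$ be the subring
of series which converge for $|q|<1$. The Tate curve has a Weierstrass equation
\[
   \mathsf{Y}^{2}+\mathsf{X}\mathsf{Y}=\mathsf{X}^{3}+a_{4}(q)\mathsf{X}+a_{6}(q)
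\]
over $R_{0}$. This equation is satisfied by the series
\[
   \mathsf{X}=\sum_{n\in\Z}\frac{q^{n}u}{(1-q^{n}u)^{2}}
     -2\sum_{n\geq 1}\frac{q^{n}}{(1-q^{n})^{2}},\qquad
   \mathsf{Y}=\sum_{n\in\Z}\frac{(q^{n}u)^{2}}{(1-q^{n}u)^{3}}
     +\sum_{n\geq 1}\frac{q^{n}}{(1-q^{n})^{2}}.
\]
For each complex number $q$ with $0<|q|<1$, these series identify
$\C^{\times}/q^{\Z}$ with the corresponding complex curve. Expanded about
$u=1$, they identify the multiplicative formal group with the formal group of
the Tate curve. This isomorphism makes $K\psb{q}$ into the elliptic spectrum
$\Tate{K}$, in which $u(a_{L})=L$.

We use the coordinate $t=u-1$. The $q$-expansions of $\mathsf{X}$ and
$\mathsf{Y}$ lie in $B$, so we have inclusions
\[
   \Tate{\J}\subset B\subset R\lsb{t}.
\]
The first of these induces the right-hand arrow in Theorem \ref{th:main}(2).

\begin{Lemma}\label{le:theta}
Let $u_{1},\dotsc,u_{n}$ be elements of an $R$-algebra $A$, such that each
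$u_{i}-1$ is nilpotent and $u_{1}\dotsm u_{n}=1$. Then the series
\[
   H=\prod_{i=1}^{n}\frac{\Phi(uu_{i})}{\Phi(u)}\in A\lsb{t}
\]
lies in $\J_{A}$.
\end{Lemma}

\begin{proof}
Take $u_{i}=1+s_{i}$ for $i<n$, with the $s_{i}$ indeterminates, and
$u_{n}=(u_{1}\dotsm u_{n-1})^{-1}$. Expand $H$ as
$\sum_{\alpha}H_{\alpha}s^{\alpha}$ with $H_{\alpha}\in R\lsb{t}$. It suffices
to show that $H_{\alpha}=\prJ H_{\alpha}$ for each $\alpha$.

The functions $t^{n}H$, $t^{2}\mathsf{X}$, and $t^{3}\mathsf{Y}$ are
holomorphic near the set $\{t=0,\ s=0,\ |q|<1\}$. So $H_{\alpha}$,
$\mathsf{X}$, and $\mathsf{Y}$ lie in $R_{0}\lsb{t}$, and $\prJ$ is defined
over $R_{0}$. We may therefore check the equation after giving $q$ an arbitrary
complex value with $0<|q|<1$.

Then $\Phi$ is holomorphic on $\C^{\times}$, vanishes only on $q^{\Z}$, and
satisfies $\Phi(qu)=-(qu)^{-1}\Phi(u)$. As $\prod u_{i}=1$, the function $H$ is
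invariant under $u\mapsto qu$. Hence each Taylor coefficient $H_{\alpha}$ is a
meromorphic function on $\C^{\times}/q^{\Z}$ with no pole away from the
identity. Such a function is a polynomial in $\mathsf{X}$ and $\mathsf{Y}$, and
so it is fixed by $\prJ$.
\end{proof}

\subsection{The orientation of the Tate spectrum}

Here $x(a_{L})=1-L^{-1}$, so $U$ is the Todd orientation. As usual we suppress
the Bott class.

\begin{Theorem}\label{th:tate}
The square in Theorem \ref{th:main}(2) commutes.
\end{Theorem}

\begin{proof}
By \S\ref{sec:splitting} we may extend coefficients from $B$ to $R\lsb{t}$, and
compare the two Thom classes of a split $SU$-bundle $V=\bigoplus L_{i}$. Since
\[
   \frac{1-(uL_{i})^{-1}}{1-u^{-1}}=\frac{u-L_{i}^{-1}}{u-1}=1+\frac{x_{i}}{t}
\]
and $Q(1)=1$, we have
\[
   \prod_{i}\frac{\Phi(uL_{i})}{\Phi(u)Q(L_{i})}
   =c(V)\prod_{i}\frac{Q(uL_{i})}{Q(u)Q(L_{i})}\sim c(V).
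\]
The left side lies in $\J_{A}$ by Lemma \ref{le:theta}, so by Proposition
\ref{pr:char} it is $f(V)$. Thus
\[
   J(V)=U(V)\prod_{i}\frac{Q(L_{i})\Phi(u)}{\Phi(uL_{i})}.
\]
As $(1-L^{-1})Q(L)=\Phi(L)$, this is the Thom class of $V$ for the complex
orientation with Euler class \eqref{eq:euler}.
\end{proof}

\begin{Remark}
The square is the sense in which $J_{\Tate{K}}$ factors through $MU$. Some
extension of coefficients is necessary. Suppose that a ring map
$\psi\colon MU\to K\psb{q}\Tate{\J}$ restricted to $J$. Over $R\lsb{t}$, the
ratio of Thom classes
\[
   \chi(L)=\psi(L)/\phi(L)=1+\lambda(L-1)+\mu(L-1)^{2}+\dotsb
\]
would satisfy $\chi(L_{1}L_{2})=\chi(L_{1})\chi(L_{2})$. This gives
$\lambda^{2}=\lambda+2\mu$, so that $\lambda$ is $0$ or $1$ modulo $2$. The
coefficient of $L-1$ in $\psi(L)/U(L)$ is $\lambda+Q'(1)-u\Phi'(u)/\Phi(u)$.
Modulo $2$ this would be an element of $\J_{R/2}$ with a pole of order exactly
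one, contradicting \eqref{eq:split}.
\end{Remark}

\section{Jacobi forms}\label{sec:jacobi}

A \emph{meromorphic Jacobi form} of weight $d$ and index zero, in the sense of
\cite[\S7]{AFG08}, assigns to each elliptic curve $C$ over a ring an element of
$\J_{C}\otimes\omega^{d}$, compatibly with isomorphisms and base change. Not
every curve belongs to an elliptic spectrum. However, \eqref{eq:f} leads to a
formula for the genus which makes sense for every curve.

Let $M$ be an $SU$-manifold of complex dimension $d$, with stable tangent
bundle $T$. Let
\[
   c_{I}[M]\in\pi_{2d-2|I|}MU
\]
be the push-forward to a point of the monomial $c_{I}$ in the $MU$-theory Chern
classes of $T$. It vanishes if $|I|>d$. Given a generalized elliptic curve
$C/R$ with a coordinate $t$, Quillen's theorem \cite[II.8]{Ada74} provides a
unique ring map $\theta\colon\pi_{*}MU\to R$ carrying the formal group law of
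$MU$ to that of $\Ch$ in the coordinate $x$. Let $v\in\omega$ be the
differential of $t$ at $0$, and put
\begin{equation}\label{eq:j}
   j(M;C,t)=\sum_{|I|\leq d}\theta(c_{I}[M])\,\beta_{I}\otimes v^{d}
   \ \in\ \J_{C}\otimes\omega^{d}.
\end{equation}

\begin{Theorem}\label{th:jacobi}
The element \eqref{eq:j} is independent of $t$, and it defines a meromorphic
Jacobi form of weight $d$ and index zero. Its value on the curve of an elliptic
spectrum is $J_{(E,C,\gamma)}(M)$, and its $q$-expansion is $\phi(M,y,q)$.
\end{Theorem}

\begin{proof}
Suppose first that $C$ belongs to an elliptic spectrum. The Thom class which
$J$ assigns to the stable normal bundle of $M$ is $f(T)U(-T)$. So
$J(M)=p_{!}f(T)$, where $p_{!}$ is the push-forward to a point defined by $U$.
On $\pi_{2k}MU$ the map induced by $U$ is $v^{k}\theta$, and so
$p_{!}c_{I}(T)=\theta(c_{I}[M])v^{d}$. Hence
\begin{equation}\label{eq:Jj}
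   J_{(E,C,\gamma)}(M)=j(M;C,t).
\end{equation}

In general, \eqref{eq:j} is compatible with base change of $(C,t)$. To show
that it is independent of $t$, it is then enough to show that
$j(M;C,t)=j(M;C,t_{0})$ over the ring $S$ of \eqref{eq:S}. As $S$ is
torsion-free and $\J_{C}$ is free over $S$, we may work over $S\otimes\Q$.
There the curve belongs to an elliptic spectrum, namely periodic ordinary
cohomology with coefficients in $S\otimes\Q$, with $\gamma$ the exponential of
$\Ch$. The equality now follows from \eqref{eq:Jj} and Theorem \ref{th:orient}.

Coordinates exist Zariski locally on the base. So the elements \eqref{eq:j}
patch together to give an element of $\J_{C}\otimes\omega^{d}$ for every $C$,
compatible with isomorphisms and base change. The $q$-expansion of this form is
its value on the Tate curve, which is $\phi(M,y,q)$ by \eqref{eq:Jj} and
Theorem \ref{th:tate}.
\end{proof}

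This completes the proof of Theorem \ref{th:main}. Formula \eqref{eq:j} also
shows that the form is defined on singular cubics, and that its pole has order
at most $d$.

\begin{Example}
Let $C=\C/\Lambda$, and let $t=z$ be the linear coordinate. Then $\theta$
vanishes in positive degrees, so \eqref{eq:j} involves only ordinary Chern
numbers. We have $\beta_{(2)}=\prJ(z^{-2})=\wp(z)$. The genus of an
$SU$-surface is therefore $c_{2}[M]\,\wp(z)\,dz^{2}$, and for a K3 surface we
recover the familiar value $24\wp(z)\,dz^{2}$.
\end{Example}

\section{Comparison with the cubical structure}\label{sec:cube}

We now check that $J$ is the orientation defined in \cite{AFG08}, beginning
with a review of that definition. Let $\I$ be the ideal sheaf of the identity,
and let $\I_{a}$ be its pull-back along a point $a$. For smooth $C$, the
cubical structure $s(C)$ is the trivialization of the line bundle
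\begin{equation}\label{eq:cube}
   \frac{\I_{0}\I_{a+b}}{\I_{a}\I_{b}}\otimes
   \frac{\I_{a+z}\I_{b+z}}{\I_{z}\I_{a+b+z}},\qquad (a,b,z)\in C^{3},
\end{equation}
which equals $1$ at the origin. Along $z=0$ the two factors cancel, and $s(C)$
restricts to a function on $C^{2}$. This function is constant, and so equal
to $1$. The rule $C\mapsto s(C)$ extends to the smooth loci of generalized
elliptic curves, compatibly with base change \cite{AHS01}.

If $a,b\in\Ch(A)$, then the second factor of \eqref{eq:cube} is the structure
sheaf away from $z=0$. So $s(C)$ gives a generator $s(C)^{\sharp}(a,b)$ of the
first factor, with coefficients in functions of $z\neq 0$.

Now take $A=E^{0}(\C P^{m}\times\C P^{m})$, and let $a$ and $b$ be the points
given by the tautological bundles $L_{1}$ and $L_{2}$. The zero section
identifies the cohomology of the Thom spectrum of the tautological bundle over
$\cp$ with the ideal $(x)\subset\O_{\Ch}$. Consequently the first factor of
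\eqref{eq:cube} is the cohomology of the Thom spectrum of
\[
   \xi=(1-L_{1})(1-L_{2}),
\]
and $U(\xi)=x_{0}x_{a+b}/x_{a}x_{b}$, where $x_{a}$ denotes the generator
$a^{*}x$ of $\I_{a}$. The Jacobi orientation is defined in \cite[\S7]{AFG08} as
the unique ring map $MSU\to E\J_{C}$ whose Thom class for $\xi$ is
$s(C)^{\sharp}(a,b)$ for every $m$.

\begin{Proposition}\label{pr:cube}
We have $s(C)^{\sharp}(a,b)=U(\xi)/f(\xi)$. Hence the map of Theorem
\ref{th:orient} is the Jacobi orientation of \cite{AFG08}.
\end{Proposition}

\begin{proof}
After dividing by $U(\xi)$ and expanding in $t=t(z)$, the assertion is an
identity of Laurent series over $A=R[x(a),x(b)]/(x(a)^{m+1},x(b)^{m+1})$. Both
sides depend only on $(C,t)$, and both are compatible with base change. The
ring $S$ of \eqref{eq:S} embeds in its localization at the discriminant, so it
is enough to give an algebraic proof for smooth $C$.

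Write $s(C)^{\sharp}(a,b)=g\,U(\xi)$. Then $g\in\J_{A}$ is a generator over
$C_{A}$ of the second factor of \eqref{eq:cube}, and its value at $z=0$ is
$x_{a}x_{b}/x_{0}x_{a+b}$. Over $\Ch_{A}$ we can make another generator with
the same value at $z=0$ out of the coordinate $x$, and so
\[
   g\sim\frac{x(a+z)\,x(b+z)}{x(z)\,x(a+b+z)}.
\]
For any $w\in\Ch(A)$ we have $x(w+z)\sim t+x(w)$. Indeed, in the universal ring
$R\psb{x(w),t}$ both sides generate the ideal of the locus $z=-w$, and at $t=0$
both become the non-zero-divisor $x(w)$. Therefore
\[
   g\sim\frac{(t+x(a))(t+x(b))}{t\,(t+x(a+b))}=c(\xi)^{-1}.
\]
Now $g$ is a unit of $\J_{A}$, and $c(\xi)$ is a polynomial in $t^{-1}$ with
constant term $1$ and nilpotent higher coefficients. Since $g^{-1}\sim c(\xi)$,
Lemma \ref{le:formula} gives $g^{-1}=f(\xi)$.
\end{proof}

\end{document}
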